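\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\KOMAoptions{abstract=true}

\newcommand{\KN}{\overleftrightarrow{K}_{\!n}}
\newcommand{\TL}[2]{#1{:}#2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{greedyagain}{Theorem~\ref{thm:greedy}}

\title{Fixed-point cycles by merging tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let every edge of a complete bidirected graph carry a function from
$\{1,\dots,d\}$ to itself. Berendsohn, Boyadzhiyska, and Kozma proved that
$d^{2+o(1)}$ vertices force a cycle whose labels compose to a map with a fixed
point, and that such a cycle can be found efficiently.

We show in two short paragraphs that $d^2+d$ vertices suffice. The proof moves
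tokens along edges and merges two of them whenever the pigeonhole principle
allows it. It uses no probability and no estimates, and it is itself a
deterministic algorithm running in time $O(d^3)$. Stronger bounds are known;
the contribution of this note is the proof.
\end{abstract}

\section{Introduction}

For a positive integer $d$, write $[d]=\{1,\dots,d\}$. A \emph{$d$-labeling} of
the complete bidirected graph $\KN$ attaches a function
$\ell_{uv}\colon[d]\to[d]$ to each ordered pair $(u,v)$ of distinct vertices.
A simple directed cycle, possibly of length two, is a \emph{fixed-point cycle}
if some value comes back unchanged when it is passed through the labels once
around the cycle. We write $R_f(d)$ for the maximum number of vertices for which
some $d$-labeling has no such cycle.

Chaudhury, Garg, Mehlhorn, Mehta, and Misra~\cite{CGMMM} introduced this
quantity in a multipartite form, as the \emph{rainbow cycle number}, and showed
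that $d\le R_f(d)\le d^4+d$. The formulation above is due to Berendsohn,
Boyadzhiyska, and Kozma~\cite{BBK}. Their main theorem is the bound
$R_f(d)\le d^{2+o(1)}$, which comes with a polynomial-time algorithm for finding
the cycle. We give a simple proof of a slightly stronger statement.

\begin{theorem}\label{thm:main}
For every $d\ge1$ we have $R_f(d)<d^2+d$. Moreover, in any $d$-labeling of $\KN$
with $n\ge d^2+d$, a fixed-point cycle can be found deterministically in time
$O(d^3)$.
\end{theorem}

\paragraph{EFX allocations.}
The algorithmic half of the theorem is needed for the application to fair
division. An allocation of indivisible goods is \emph{$(1-\varepsilon)$-EFX} if
each agent values her own bundle at least $1-\varepsilon$ times as much as any
other agent's bundle with any one good removed. We quote the reduction
of~\cite{CGMMM} in the form given in~\cite{BBK}. It plays no part in the proof of
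Theorem~\ref{thm:main}.

\begin{theorem}[\cite{CGMMM}]\label{thm:efx}
Fix $\varepsilon\in(0,1/2]$ and $c\ge1$. Suppose that $O(d^c)$ vertices force a
fixed-point cycle in every $d$-labeling, and that the cycle can be found in
polynomial time. Then, for $n$ agents with additive valuations, one can compute
in polynomial time a $(1-\varepsilon)$-EFX allocation that leaves
$O((n/\varepsilon)^{c/(c+1)})$ goods unallocated.
\end{theorem}

Taking $c=2$ recovers the guarantee of~\cite{BBK}, with $2/3$ in place of the
exponent $0.67$.

\begin{corollary}
For fixed $\varepsilon\in(0,1/2]$ and $n$ agents with additive valuations, a
$(1-\varepsilon)$-EFX allocation leaving $O((n/\varepsilon)^{2/3})$ goods
unallocated can be computed deterministically in polynomial time.
\end{corollary}

\paragraph{Earlier proofs.}
The proof in~\cite{BBK} combines a cubic bound, a compression operation, a
double-counting lemma, and a recursion from $d$ to $\sqrt d$. Chashm Jahan,
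Seddighin, Seyed-Javadi, and Sharifi~\cite{CSSS} obtained the bounds $O(d^2)$ and
$O(d\log d)$ by inductions on an auxiliary parameter, the rainbow path degree.
The two simplest proofs known to us both work in the space of all $d^n$ ways of
assigning a value to each vertex.

Akrami, Alon, Chaudhury, Garg, Mehlhorn, and Mehta~\cite{AACGMM} choose an
assignment at random and bound the probability that some vertex has its value
mapped to none of the other chosen values. A union bound gives a cycle when
$n(1-1/d)^{n-1}<1$, and estimating this expression gives $R_f(d)=O(d\log d)$.
A deterministic algorithm requires a further derandomization step.

Sivashankar~\cite{Siv} shows that, in the absence of fixed-point cycles,
different Hamiltonian paths produce different assignments. Hence
$n!\le d^{n-1}$, and the estimate $n!>(n/e)^n$ gives $R_f(d)<ed$, the best bound
we know of. A separate argument yields a randomized algorithm, whose
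derandomization is left open there.

\paragraph{The present proof.}
These two counting arguments are also short, and their bounds are better than
that of Theorem~\ref{thm:main}. Ours is simpler in what it needs. It involves no
random choice, no exponentially large family, and no analytic inequality. Its one
tool is that among $d+1$ elements of $[d]$ two are equal, and its one calculation
is $d+(d^2-d)+d=d^2+d$. It also builds the cycle directly, so the bound and the
deterministic algorithm come from the same few lines.

Several ingredients have precedents. Setting aside $d$ vertices and using each of
the others at most once is a feature of the cubic bound in~\cite{BBK}, which in
turn follows~\cite{CGMMM}. Merging two values is the purpose of the compression
operation in~\cite{BBK}. Keeping a cycle simple by allowing only one value per
vertex is the idea of~\cite{AACGMM}. What we believe to be new is to merge
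\emph{all} $d^2$ values of the $d$ reserved vertices in a single pool. The
pigeonhole principle stops applying when $d$ tokens remain, and this is exactly
the number that the reserved vertices can take back.

The quadratic bound is not a limit of the method. Merging greedily matches the
order of the bounds in~\cite{AACGMM,CSSS}, at the price of one estimate.

\begin{theorem}\label{thm:greedy}
For every $d\ge1$ we have $R_f(d)<d\ln d+3d$. Moreover, in any $d$-labeling of
$\KN$ with $n\ge d\ln d+3d$, a fixed-point cycle can be found deterministically
in polynomial time.
\end{theorem}

\paragraph{Open questions.}
The conjecture that $R_f(d)=d$, put forward in~\cite{BBK}, remains open. We also
do not know whether a token argument can find a fixed-point cycle among $O(d)$
vertices deterministically.

\paragraph{Remark.}
An early version of~\cite{AACGMM} also proved a bound of $O(d^2)$. We know of
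that result through the account in~\cite{CSSS}, and have not compared its proof
with ours.

\paragraph{Organization of the paper.}
We fix notation in \S\,\ref{sec:prelim}. Theorem~\ref{thm:main} is proved in
\S\,\ref{sec:main}, and Theorem~\ref{thm:greedy} in \S\,\ref{sec:greedy}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{BBK}, a \emph{pair} $\TL{u}{x}$ consists of a vertex $u$ and a value
$x\in[d]$. We place \emph{tokens} on pairs. A token on $\TL{u}{x}$ may
\emph{move} to any vertex $w\ne u$, where it lands on the pair
$\TL{w}{\ell_{uw}(x)}$. Each move is recorded by an \emph{arrow} from the old
pair to the new one. By definition, a cycle of arrows
\[
  \TL{u_1}{x_1}\to\TL{u_2}{x_2}\to\cdots\to\TL{u_k}{x_k}\to\TL{u_1}{x_1}
\]
gives a fixed-point cycle whenever the vertices $u_1,\dots,u_k$ are distinct.
In running times, evaluating a label at one value counts as one step.

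\section{General function labels}\label{sec:main}

\begin{mainagain}
For every $d\ge1$ we have $R_f(d)<d^2+d$. Moreover, in any $d$-labeling of $\KN$
with $n\ge d^2+d$, a fixed-point cycle can be found deterministically in time
$O(d^3)$.
\end{mainagain}

\begin{proof}
Let $n\ge d^2+d$. Reserve $d$ vertices $v_1,\dots,v_d$ and put a token on each of
their $d^2$ pairs. Call every other vertex \emph{fresh} until a token visits it.
While there are more than $d$ tokens, take a fresh vertex $w$. As $w$ has only
$d$ pairs, some two tokens would land on the same one; move these two to $w$ and
merge them into one token. After $d^2-d$ merges, $d$ tokens and at least $d$
fresh vertices remain. Move each token to a fresh vertex of its own, and then
move the $i$-th token to $v_i$, for every $i\in[d]$.

Every pair that an arrow enters is also left by an arrow: at an unreserved vertex
the token moves on, and at a reserved vertex the token placed there at the start
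has moved away. Following arrows therefore leads to a cycle of distinct pairs.
Each vertex is entered at no more than one of its pairs, so these pairs lie at
distinct vertices, and we have a fixed-point cycle.

As for the running time, each of the $d^2-d$ merges is found in $O(d)$ steps by
trying any $d+1$ tokens, and there are $O(d^2)$ arrows to follow.
\end{proof}

\section{Greedy merging}\label{sec:greedy}

This section is not needed for the theorem of~\cite{BBK}. The estimate in it is
the familiar one from the analysis of greedy set cover.

\begin{greedyagain}
For every $d\ge1$ we have $R_f(d)<d\ln d+3d$. Moreover, in any $d$-labeling of
$\KN$ with $n\ge d\ln d+3d$, a fixed-point cycle can be found deterministically
in polynomial time.
\end{greedyagain}

\begin{proof}
Run the same process, but at each fresh vertex $w$ choose a pair on which the
largest number of tokens would land, and move and merge all of those tokens. If
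there are $t>d$ tokens before a merge, then at least $t/d$ of them take part, so
the number $t'$ of tokens afterwards satisfies
\[
  t'-d\;\le\;t-\frac td+1-d\;=\;\Bigl(1-\frac1d\Bigr)(t-d).
\]
Initially $t-d=d(d-1)$. Since $1-1/d\le e^{-1/d}$, we reach $t-d\le d-1$ within
$\lceil d\ln d\rceil$ merges. Every merge lowers $t$, so at most $d-1$ further
merges leave $s$ tokens, where $1\le s\le d$. Move each of them to a fresh vertex
of its own, and then move the $i$-th token to $v_i$, for every $i\in[s]$.

It is still true that every pair entered by an arrow is left by one, and that
each vertex is entered at no more than one pair. As before, the arrows contain a
fixed-point cycle. The number of vertices needed is at most
\[
  d+\bigl(\lceil d\ln d\rceil+d-1\bigr)+d\;<\;d\ln d+3d,
\]
and each merge takes $O(d^2)$ steps.
\end{proof}

\end{document}
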